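\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Cs}{\mathscr C}
\newcommand{\gk}{\mathfrak g}
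\newcommand{\nk}{\mathfrak n}
\newcommand{\Lk}{\mathfrak L}
\newcommand{\Fk}{\mathfrak F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\sew}{\operatorname{sew}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\title[The modular functor of a rational VOA]{A direct construction of the modular functor of a rational vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damiolini and Woike showed that the sheaves of coinvariants of a strongly rational vertex operator algebra form a modular functor. We give a direct proof which does not assume the factorization theorem, the sewing theorem or propagation of vacua, and which needs no specialization of twisted D-modules. A short argument with meromorphic functions of two variables reduces propagation of vacua and factorization to Schur's lemma. The gluing isomorphism is a convergent trace times a scalar function normalized at the nodal curve, and this normalization forces the coherence conditions of a modular algebra.
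\end{abstract}

\maketitle

\section{Introduction}

A modular functor assigns vector spaces to labelled surfaces, so that mapping class groups act projectively and cutting along a circle amounts to summing over its labels \cite{Segal,BK}. In operadic terms, it is an algebra over an extension of the modular operad of surfaces \cite{BW}. Frenkel and Ben-Zvi expected that the coinvariants of a rational vertex operator algebra (VOA) $V$ have this structure \cite[Section~10.1.4]{FBZ}. For affine VOAs this goes back to \cite{TUY,BK}, see also \cite{AU,Looijenga}. The general case is the main result of Damiolini and Woike \cite{DW}:

\begin{maintheorem}
If $V$ is strongly rational of central charge $c$, its coinvariants form a modular functor over the extension $\Surf^{c/2}$.
\end{maintheorem}

The proof in \cite{DW} builds on propagation of vacua and on the factorization, local freeness and sewing theorems for stable curves of Damiolini, Gibney and Tarasca \cite{DGT1,DGT2}. It passes to topology through the specialization of twisted D-modules and the Riemann--Hilbert correspondence, following \cite{BK}. The proof given here assumes none of these results. From the theory of conformal blocks it takes only what is needed to state the theorem, namely the bundles over \emph{smooth} curves and their connection. The other inputs are standard facts on $V$-modules and on families of curves, which are stated in Sections~\ref{sec:blocks} and~\ref{sec:MF}.

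\subsection{On the proof of Theorem~\ref{thm:main}}
There are three steps.

First, we add a finite set $Q$ of points to a marked curve and consider the functionals that are invariant under all sections vanishing to high order at $Q$. They form a module over one copy of $V$ for each point of $Q$ (Proposition~\ref{prop:rep}). Rationality splits this module into simple ones, and one reads off both propagation of vacua and the blocks on a nodal curve.

Second, we sew a block by contracting it with $q^{L_0}$. A single identity on the neck of the sewn curve shows that the result is a block and that it is horizontal up to a scalar $1$-form. This differential equation gives convergence, and semicontinuity gives bijectivity (Proposition~\ref{prop:glue}).

Third, we remove the scalar $1$-form by a holomorphic function $Z$ that equals $1$ at $q=0$. Such a function is unique, so each coherence diagram can be checked by setting $q=0$.

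\subsection{Relation to earlier work}
The closest work is Gui's. His notes \cite{GuiNotes} deduce factorization from the module of the first step and semicontinuity, and we follow this strategy. They also prepare the construction of a modular functor. In genus zero the module goes back to \cite{KL,HL,Li}, and its general theory is due to Gui and Zhang \cite{GZ}. In \cite{GuiNotes,GZ} the module axioms are obtained from an analytic theory of iterated propagation over families of curves. We replace that theory by linear algebra on one fixed curve, in the spirit of the classical deduction of associativity from rationality and commutativity \cite{FHL}.

Sewing with $q^{L_0}$ comes from \cite{Segal,TUY}. Proving its convergence by a differential equation with a simple pole is the method of \cite{TK}, carried out for $C_2$-cofinite VOAs in \cite{Gui}, and Lemma~\ref{lem:finite} is a version of the finiteness theorems of \cite{DGT2,Gui}. The use of Lagrangians to control the anomaly follows \cite{BK,AU,Looijenga}. Our contribution is the short proof of the first step, and an arrangement of the other two that leads straight to the operadic statement.

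\subsection{Plan of the paper}
Section~\ref{sec:blocks} recalls conformal blocks and their connection. Section~\ref{sec:MF} recalls modular functors and the plumbing of curves. Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} records some by-products.

\section{Vertex operator algebras and their conformal blocks}\label{sec:blocks}

We fix a VOA $V$ of CFT type which is $C_2$-cofinite and rational, with vacuum $\one$, conformal vector $\nu$ and central charge $c$. It is \emph{strongly rational} if it is also self-contragredient. We write $\Cc_V$ for the category of finitely generated admissible $V$-modules and $X'$ for the contragredient of $X$.

\subsection{Modules}
Let $\gk=V\otimes\CC(\!(t)\!)\,dt$. The element $v\otimes f\,dt$ acts on a weak module by $\Res f(t)Y(v,t)\,dt$, and commutators are given by the bracket
\begin{equation}\label{eq:bracket}
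[u\otimes f\,dt,\;v\otimes g\,dt]=\sum_{j\ge0}\tfrac1{j!}\,u_{(j)}v\otimes f^{(j)}g\,dt .
\end{equation}
Put $v[n]=t^{n+L_0}v\,dt/t$. This element lowers weights by $n$, and $\nu[n]$ acts as $L_n$. The subspaces $F^N=\sum_{v\in V}\CC[\![t]\!]\,v[N]$ satisfy $[F^m,F^n]\subset F^{m+n}$. By the definition of the contragredient, the transpose of $v[n]$ is $(\gamma v)[-n]$, where $\gamma$ is the involution $e^{L_1}(-1)^{L_0}$ of $V$. Note that $\gamma\nu=\nu$.

We use the following facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every weak module is a direct sum of simple modules in $\Cc_V$, and there are finitely many of these up to isomorphism \cite{ABD}. A simple module has the form $S=\bigoplus_{d\ge0}S_d$, where $S_0\ne0$, $\dim S_d<\infty$, and $L_0=w_S+d$ on $S_d$.
\item\label{M2} For $S$ simple, $S_0$ is the subspace killed by $F^1$. The spaces $S_0$ are irreducible and pairwise non-isomorphic under the operators $v[0]$ \cite{Zhu}.
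\item\label{M3} Evaluation at $\one$ identifies $\Hom_V(V,X)$ with the subspace of $X$ killed by $V\otimes\CC[\![t]\!]\,dt$ \cite[Section~4.7]{LL}.
\item\label{M4} For $X\in\Cc_V$ there is a finite set $G\subset V$ of homogeneous vectors such that, for every $l_0$, the span of the $v[-l]x$ with $v\in G$, $l\ge l_0$, $x\in X$ has finite codimension. This is immediate from the spanning sets of \cite{Buhl} and \cite[Lemma~2.4]{Miyamoto}.
\end{enumerate}

We also recall a form of the module axioms \cite{FHL,LL}. Suppose that fields $Y(v,t)$ on a vector space satisfy the commutator formula \eqref{eq:bracket} and $Y(\one,t)=\id$. If $u_{(j)}v=0$ for $j\ge N$, then $(t-t')^N[Y(u,t),Y(v,t')]=0$. The fields define a weak module if and only if, for all such $u,v,N$ and all $k\ge0$,
\begin{equation}\label{eq:assoc}
Y(u_{(N-1-k)}v,t')=\tfrac1{k!}\,\partial_t^k\big((t-t')^NY(u,t)Y(v,t')\big)\big|_{t=t'} .
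\end{equation}

\subsection{Coinvariants and conformal blocks}
A \emph{curve} $C$ is a compact Riemann surface, possibly disconnected. It carries the vertex algebra bundle $\Vc$ of \cite[Chapter~6]{FBZ}, which is the union of the finite rank bundles $\Vc^{\le k}$ and is trivialized by any local coordinate. Put $\Wc=\Vc\otimes\omega_C$. Formula \eqref{eq:bracket} and the subspaces $F^N$ are invariant under changes of coordinate. In particular \eqref{eq:bracket} defines a bracket on meromorphic sections of $\Wc$.

Let $P\subset C$ be a finite set meeting every component. For each $p\in P$ choose a coordinate $t_p$ and a module $X_p\in\Cc_V$, and put $X=\bigotimes_pX_p$. A section $\sigma$ of $\Wc(*P)$, that is, one with poles only in $P$, has expansions $\sigma_p\in\gk$ and acts on $X$ by $\sigma_P=\sum_p\sigma_p$. The space of \emph{conformal blocks} is
\[
\BB_C(X)=\{\phi\in X^*\mid \phi\circ\sigma_P=0\text{ for all }\sigma\in\Gamma(C,\Wc(*P))\},
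\]
and its dual is the space of \emph{coinvariants}. A change of the coordinate $t_p$ is compensated by the exponentiated action of the $L_n$, $n\ge0$, on $X_p$.

We will use Serre duality in the form of the \emph{strong residue theorem} \cite[Section~9.2]{FBZ}. Let $\mathcal E$ be a vector bundle on $C$. Formal Laurent sections $f_p$ of $\mathcal E^*$ at the points $p\in P$ are the expansions of a section of $\mathcal E^*(*P)$ if and only if $\sum_p\Res\langle f_p,\sigma\rangle=0$ for all sections $\sigma$ of $\mathcal E\otimes\omega_C(*P)$.

\subsection{The connection}
A \emph{Lagrangian} will mean a Lagrangian direct summand $A\subset H_1(C,\ZZ)$ which is a sum over the components of $C$. The holomorphic differentials dual to a basis of $A$ give a frame $s_A$ of the Hodge line $\Lambda=\det H^0(C,\omega_C)$, well defined up to sign. There is a unique symmetric bidifferential with vanishing $A$-periods whose only singularity is a double pole along the diagonal of the form
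\[
\Big(\frac1{(t-t')^2}+\frac16R^A(t)+O(t-t')\Big)\,dt\,dt' .
\]
We write $R^A_p$ for the function $R^A$ in the coordinate $t_p$.

Now let $(C,P,t_p,A)$ vary in a holomorphic family. Locally on the base, a vector field $\xi$ lifts to a vector field $\tilde\xi$ on the total space with poles only along $P$. Put $h_p=\tilde\xi(t_p)$, and let $T_p(h)$ be the operator $\Res h\,Y(\nu,t_p)\,dt_p$ on $X_p$. For a holomorphic family of blocks $\phi$ and $x\in X$, set
\begin{equation}\label{eq:nabla}
(\nabla^A_\xi\phi)(x)=\xi\big(\phi(x)\big)+\sum_{p\in P}\phi\big(T_p(h_p)x\big)-\frac c{12}\sum_{p\in P}\Res\big(h_pR^A_p\,dt_p\big)\,\phi(x).
\end{equation}
The following is the action of the Atiyah algebra $\frac c2\mathcal A_\Lambda$, written in the frame $s_A$. See \cite{BS}, \cite[Chapter~17]{FBZ} and \cite[Section~7]{DGT1} for the connection, \cite{DGK} for coherence, and \cite[Chapter~3]{GuiNotes} for local freeness in the analytic setting. It does not depend on rationality.

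\begin{theorem}\label{thm:conn}
Over families of smooth curves, the spaces $\BB_C(X)$ form a holomorphic vector bundle of finite rank. Formula \eqref{eq:nabla} is independent of the lift and defines a flat connection. It is compatible with pullbacks, isomorphisms and changes of coordinates that fix the tangent vectors at $P$. For a second Lagrangian $A'$,
\begin{equation}\label{eq:change}
\nabla^{A'}=\nabla^A-\tfrac c2\,d\log(s_A/s_{A'}).
\end{equation}
\end{theorem}

\begin{remark}
The normalization in \eqref{eq:nabla} can be checked as follows. By the Virasoro relations, the curvature is $c$ times a $2$-form that depends only on the family. For the Heisenberg VOA, where $c=1$, consider the Gaussian block killed by the primitives of the differentials of the second kind with vanishing $A$-periods. It is horizontal, because $\tilde\xi$ preserves these primitives and the block takes the value $R^A_p/12$ on $Y(\nu,t_p)\one$. So the $2$-form vanishes. Equation \eqref{eq:change} combines the classical formulas \cite{Fay}
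\[
\xi\tau_{ij}=-2\pi i\sum_p\Res h_p\frac{\omega_i\omega_j}{dt_p},\qquad
(R^{A'}-R^A)\,dt^2=-12\pi i\sum_{i,j}\omega_i\omega_j\,\frac{\partial\log(s_A/s_{A'})}{\partial\tau_{ij}}
\]
for the $A$-normalized differentials $\omega_i$ and their period matrix $\tau$.
\end{remark}

\section{Modular functors}\label{sec:MF}

\subsection{The surface operad}
We follow \cite{MW,BW}. A modular operad is a symmetric monoidal functor on the category whose objects are disjoint unions of corollas. A morphism $\Gamma\colon T\to T'$ is a graph that gives $T$ when its internal edges are cut and $T'$ when they are contracted. We write $E$ for the set of internal edges. The groupoid $\Surf(T)$ consists of compact oriented surfaces $\Sigma$, with one component for each corolla and one parametrized boundary circle for each leg, and of their mapping classes. The graph $\Gamma$ acts by gluing, $\Sigma\mapsto\Sigma^\Gamma$, and the operadic identity is the cylinder $I$.

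We give each boundary circle a germ of a collar $\{1\le|z|<1+\varepsilon\}$ and glue by $z^+z^-=1$. Capping with unit discs gives a closed surface $\widehat\Sigma$. A \emph{complex structure} $J$ on $\Sigma$ is one on $\widehat\Sigma$ that is standard near these discs. It defines a curve with marked points and coordinates. Any two complex structures belong to a holomorphic family over a disc: multiply the Beltrami coefficient of one with respect to the other by a complex parameter.

Each $J$ also defines a point of the Teichm\"uller space $\Tc(\Sigma)$ of marked curves with non-zero tangent vectors. This is a contractible complex manifold, functorial in mapping classes. Unless $\Sigma$ has a sphere, a disc or a torus as a component, its quotient by the mapping class group is the moduli stack of such curves \cite[Section~6.1]{BK}. In the three exceptional cases the marked curves have, in addition, a connected group of automorphisms.

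\subsection{Plumbing}\label{sec:plumbing}
Let $\widetilde\Cs\to B$ be a family of curves over a polydisc, of the topological type of $\Sigma$, with marked points $P\sqcup Q$ and coordinates. Here $Q=\{e^+,e^-\mid e\in E\}$ corresponds to the circles glued by $\Gamma$. Assume that the coordinates $z_e^\pm$ identify disjoint neighbourhoods of the points of $Q$, away from $P$, with discs of radius $r>1$.

Introduce parameters $q=(q_e)_{e\in E}$ with $|q_e|<r^2$. The \emph{body} is obtained from the product of $\widetilde\Cs$ with the $q$-polydisc by removing the sets $|z^\pm_e|\le|q_e|/r$. For each $e$ attach to it the \emph{neck}
\[
\{\,|z_e^+|<r,\ |z^-_e|<r,\ z_e^+z_e^-=q_e\,\}.
\]
The result is a proper flat family of nodal curves. Shrink $B$ slightly, put $D=\{|q|<r\}\subset\CC$, and denote the restriction to $U=B\times D^E$ by $\Cs\to U$. The fibres $C_u$ are smooth over $U^\circ=\{\prod_eq_e\ne0\}$. At $q=0$ the points $e^+$ and $e^-$ are identified to a node, and at $q=1$ we get $\Sigma^\Gamma$ with the glued complex structure.

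If $P$ meets every component of $\Sigma$, then $\Oc(P)$ is relatively ample. Relative Serre vanishing and Cartan's Theorem~B \cite[Chapter~IV]{BaSt} then give
\begin{equation}\label{eq:vanishing}
H^1(\Cs,\mathcal E(mP))=0\qquad\text{for }m\gg0,
\end{equation}
for every coherent sheaf $\mathcal E$ defined on the family before restriction.

A Lagrangian $A$ of $\widehat\Sigma$ gives a Lagrangian $A^\Gamma$ of the glued surface. It is generated by the cycles in $\Sigma$ whose class in $\widehat\Sigma$ lies in $A$, so it contains the gluing circles.

\begin{lemma}\label{lem:periods}
The function $(s_{A^\Gamma}/s_{A'^\Gamma})^2$ and the Taylor coefficients of $R_p^{A^\Gamma}$, $p\in P$, extend holomorphically to $U$, the former without zeros. At $q=0$ they restrict to $(s_A/s_{A'})^2$ and to the Taylor coefficients of $R^A_p$.
\end{lemma}

\begin{proof}
A section of the dualizing sheaf $\omega_{C_u}$ with vanishing $A^\Gamma$-periods has no residues at the nodes. It is therefore a holomorphic differential on the normalization with vanishing periods on a Lagrangian, and so it is zero. By Riemann--Roch, a section of $\omega_{C_u}(kp)$ is thus uniquely and freely determined by its $A^\Gamma$-periods and its coefficients of $t_p^{-2},\dots,t_p^{-k}$. By Grauert's base change theorem it depends holomorphically on $u$.

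The Taylor coefficients of $R_p^{A^\Gamma}$ are linear combinations of those of the sections with principal part $t_p^{-k}dt_p$ and vanishing periods. At $q=0$ these are the corresponding differentials of the normalization. Finally, $s_{A^\Gamma}/s_{A'^\Gamma}$ is, up to sign, the determinant of the $A'^\Gamma$-periods of the $A^\Gamma$-normalized differentials. This matrix is invertible on $U$. At $q=0$ it is block triangular, and the diagonal blocks are the corresponding matrix for $A,A'$ and an identity matrix for the gluing circles.
\end{proof}

\subsection{Modular algebras and modular functors}\label{sec:axioms}
Let $\Cc$ be a finite linear category with a non-degenerate symmetric pairing $\kappa$ and coevaluation object $\Delta\in\Cc\boxtimes\Cc$. Let $\Qc$ be a modular operad over $\Surf$. A \emph{modular $\Qc$-algebra} on $(\Cc,\kappa)$ is a map of modular operads from $\Qc$ to the endomorphism operad of $(\Cc,\kappa)$ \cite[Section~2.4]{MW}. Explicitly, it consists of right exact functors $\Fk(\Sigma;-)$ of the boundary labels with values in finite-dimensional vector spaces, functorial in $\Sigma\in\Qc(T)$ and multiplicative under disjoint union, together with isomorphisms
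\[
\Fk(\Sigma^\Gamma;X)\cong\Fk(\Sigma;X,\Delta^{\boxtimes E}),\qquad \Fk(I;-)\cong\kappa .
\]
These have to satisfy the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The gluing isomorphisms are natural in $X$ and $\Sigma$. They do not depend on an orientation of the edges, they respect disjoint unions, and they reduce to relabelling if $E=\emptyset$.
\item\label{C2} The isomorphism for $\Gamma'\circ\Gamma$ is the composite of those for $\Gamma$ and $\Gamma'$.
\item\label{C3} The flip of $I$ corresponds to the symmetry of $\kappa$, and attaching $I$ to a surface corresponds to the duality isomorphism between $\kappa$ and $\Delta$.
\end{enumerate}

\begin{definition}[{\cite[Definitions~3.2 and~3.5]{BW}}]\label{def:MF}
A \emph{modular functor} is a modular algebra over a modular operad $\Qc\to\Surf$ which has connected homotopy fibres, comes with a section in genus zero, and admits insertion of vacua. The last condition means that attaching discs induces equivalences of homotopy fibres.
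\end{definition}

\section{The modular functor from coinvariants}\label{sec:proof}

\subsection{The extension}\label{sec:extension}
For $\alpha\in\CC$, the extension $\Surf^\alpha$ of \cite[Sections~5.7 and~6.7]{BK} and \cite{DW} is the one whose algebras are twisted by $\Lambda^\alpha$. It comes from the fundamental groupoid of $\Lambda^{\otimes2}$ minus the zero section, glued by restricting $\Lambda$ to nodal curves. With the frames $s_A^2$ as base points it takes the following form.

An object is a pair $(\Sigma,A)$, with $A$ a Lagrangian of $\widehat\Sigma$. A morphism $(\Sigma_1,A_1)\to(\Sigma_2,A_2)$ is a mapping class $f$ together with a branch $\rho$ of $(s_{A_2}/s_{f_*A_1})^\alpha$ on $\Tc(\Sigma_2)$. By a branch we mean $\exp(\alpha\ell/2)$, where $\ell$ is a holomorphic logarithm of $(s_{A_2}/s_{f_*A_1})^2$. Branches are multiplied under composition and under disjoint union.

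Gluing sends $(\Sigma,A)$ to $(\Sigma^\Gamma,A^\Gamma)$ and $(f,\rho)$ to $(f^\Gamma,\rho^\Gamma)$. Here $\rho^\Gamma$ is the branch whose continuation over a plumbing family equals $\rho$ at $q=0$. It exists by Lemma~\ref{lem:periods}, and by continuity it does not depend on the complex structure used. The branches $(\rho^\Gamma)^{\Gamma'}$ and $\rho^{\Gamma'\circ\Gamma}$ differ by a constant, and setting first $q'=0$ and then $q=0$ shows that the constant is $1$.

The homotopy fibre over $\Sigma$ is the groupoid of Lagrangians and branches. It is connected, and it does not change when discs are attached. In genus zero, $A=0$ and $\rho=1$ give a section. So $\Surf^\alpha$ is an extension as required in Definition~\ref{def:MF}.

\subsection{The modular algebra}
Let $\kappa(X_1,X_2)$ be the dual of the space $\Hom_V(X_1,X_2')$ of invariant pairings, with the symmetry given by transposition. Its coevaluation object is $\Delta=\bigoplus_SS\boxtimes S'$, the sum over the simple modules.

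By Theorem~\ref{thm:conn}, the blocks form a bundle on $\Tc(\Sigma)$ with a flat connection $\nabla^A$. For closed components, blocks are defined by inserting $V$ at auxiliary points, which is justified by Corollary~\ref{cor:pov} below. The exceptional automorphism groups act trivially: the translates of a block form a horizontal section for the constant family over the group, and the group is connected.

Let $\BB(\Sigma,A;X)$ be the space of horizontal sections over $\Tc(\Sigma)$. Evaluation at any complex structure identifies it with the space of blocks of that curve. By \eqref{eq:change}, a morphism $(f,\rho)$ of $\Surf^{c/2}$ acts by $\phi\mapsto\rho^{-1}f_*\phi$. The dual space
\[
\VV(\Sigma,A;X)=\BB(\Sigma,A;X)^*
\]
is the space of horizontal sections of the sheaf of coinvariants. It is finite-dimensional and multiplicative under disjoint union. It is linear in each label, hence exact by \ref{M1}.

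\begin{theorem}\label{thm:main}
Let $V$ be a strongly rational VOA of central charge $c$. Then $(\Surf^{c/2},\VV)$ is a modular functor on $(\Cc_V,\kappa)$.
\end{theorem}

We prepare the proof in the next two subsections and complete it in Section~\ref{sec:end}.

\subsection{Extra points and propagation of vacua}
Let $C$ be a curve with marked points $P\sqcup Q$ and coordinates, such that $P$ meets every component. Let $X$ be a product of modules placed at $P$. Write $\Lk=\Gamma(C,\Wc(*P+*Q))$, $\gk_Q=\bigoplus_{p\in Q}\gk$ and $F^N_Q=\bigoplus_{p\in Q}F^N$. For a subspace $\nk\subset\gk_Q$, put
\[
M(\nk)=\{\phi\in X^*\mid\phi\circ\sigma_P=0\text{ for all }\sigma\in\Lk\text{ with }\sigma_Q\in\nk\}.
\]

\begin{proposition}\label{prop:rep}
If $\nk$ contains $F^N_Q$ for some $N$, then the map
\[
\bigoplus_S\BB_C(X\otimes S)\otimes S^{\nk}\longrightarrow M(\nk),\qquad\psi\otimes s\longmapsto\psi(-\otimes s),
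\]
is bijective. Here $S=\bigotimes_{p\in Q}S_p$ runs over the products of simple modules, and $S^\nk$ is the subspace killed by $\nk$.
\end{proposition}

\begin{proof}
The statement is invariant under changes of coordinates. By Riemann--Roch we may therefore assume that $t_p=f-f(p)$ for all $p\in P\cup Q$, where $f$ is one meromorphic function on $C$. Put $M=\bigcup_NM(F^N_Q)$.

\emph{Step 1: $\gk_Q$ acts on $M$.} Since $C\setminus P$ is affine, every $a\in\gk_Q$ is congruent modulo any given $F^N_Q$ to $\sigma_Q$ for some $\sigma\in\Lk$. For $\phi\in M(F_Q^N)$ we set $a\phi=-\phi\circ\sigma_P$, which does not depend on the choice of $\sigma$. For $\tau\in\Lk$ we have
\[
\phi\,\sigma_P\tau_P=\phi\,\tau_P\sigma_P+\phi\,[\sigma,\tau]_P .
\]
If $\sigma_Q\in F_Q^{-m}$ with $m\ge0$, the right side vanishes whenever $\tau_Q\in F_Q^{N+m}$. Hence $a\phi\in M$. The same identity shows that brackets act as commutators. So each $p\in Q$ gives fields $Y_p(v,t)$ on $M$ satisfying the commutator formula, and fields at different points commute.

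\emph{Step 2: these fields make $M$ a weak module.} The space $X\otimes M$ now carries fields $Y_p$ for all $p\in P\cup Q$. The functional $\epsilon(x\otimes\phi)=\phi(x)$ satisfies $\epsilon\circ(\sigma_P+\sigma_Q)=0$ for all $\sigma\in\Lk$. The function $f$ trivializes $\Vc$ away from finitely many points, and so turns each $v\in V$ into a meromorphic section of $\Vc$. By the strong residue theorem, for each $y\in X\otimes M$ there is a meromorphic function $\langle v\rangle_y$ on $C$ with expansion $\epsilon(Y_p(v,t_p)y)$ at every $p\in P\cup Q$. Its poles outside $P\cup Q$ are bounded by a divisor independent of $y$.

The function $\langle\one\rangle_y$ equals $\epsilon(y)$ near $P$, hence everywhere. As elements of $M$ are determined by their values on $X$, this gives $Y_p(\one,t)=\id$ for $p\in Q$.

To prove \eqref{eq:assoc}, fix $u,v,y$, and $N$ with $u_{(j)}v=0$ for $j\ge N$. For $p,p'\in P\cup Q$ put
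\[
\Phi_{pp'}(t,t')=\big(f(p)+t-f(p')-t'\big)^N\,\epsilon\big(Y_p(u,t)\,Y_{p'}(v,t')\,y\big).
\]
The two fields can be exchanged in this expression, so all $\Phi_{pp'}$ lie in $(tt')^{-m}\CC[\![t,t']\!]$ for some $m$. Fix $p'$ and a power of $t'$. As $p$ varies, the coefficients of this power are the expansions of a single meromorphic function, which is a linear combination of functions $f^j\langle u\rangle_{y_1}$ with $0\le j\le N$ and $y_1\in X\otimes M$. Its poles are bounded by a divisor that depends neither on $p'$ nor on the power. The same holds with the two variables exchanged.

Thus the coefficients of the $\Phi_{pp'}$ form a matrix whose rows and columns all lie in one finite-dimensional space $H$ of meromorphic functions. Such a matrix lies in $H\otimes H$. In other words, the $\Phi_{pp'}$ are the expansions of a single finite sum $\sum_ig_i\otimes g_i'$ with $g_i,g_i'\in H$. The meromorphic function
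\[
\frac1{k!}\sum_i\frac{d^kg_i}{df^k}\,g'_i
\]
has at each $p$ the expansion $\frac1{k!}\partial_t^k\Phi_{pp}(t,t')|_{t=t'}$. Since \eqref{eq:assoc} holds on $X$, this function agrees with $\langle u_{(N-1-k)}v\rangle_y$ near $P$. Hence they agree everywhere, and their expansions at $p\in Q$ give \eqref{eq:assoc} on $M$.

\emph{Step 3: decomposition.} Apply \ref{M1} at the points of $Q$ one after another; each multiplicity space is a weak module for the remaining points. We obtain $M=\bigoplus_S\Hom_{\gk_Q}(S,M)\otimes S$. Composition with $\epsilon$ identifies $\Hom_{\gk_Q}(S,M)$ with $\BB_C(X\otimes S)$. The inverse sends $\psi$ to $s\mapsto\psi(-\otimes s)$, which lands in $M$ because $F^N_Qs=0$ for large $N$. Finally, $M(\nk)$ is the subspace of $M$ killed by $\nk$, by the definition of the action.
\end{proof}

\begin{corollary}\label{cor:pov}
Place $V$ at one additional point. Then $\psi\mapsto\psi(-\otimes\one)$ is an isomorphism $\BB_C(X\otimes V)\to\BB_C(X)$, and it is horizontal in families.
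\end{corollary}

\begin{proof}
For $\nk=V\otimes\CC[\![t]\!]\,dt$ we have $M(\nk)=\BB_C(X)$, and $S^\nk=\Hom_V(V,S)$ by \ref{M3}. This gives the isomorphism. As in \cite{DW}, compute \eqref{eq:nabla} with a lift that is regular at the new point. That point then contributes nothing, because $L_n\one=0$ for $n\ge-1$.
\end{proof}

Two sets of auxiliary vacuum points can be compared through a third set disjoint from both. So blocks and their connection are canonically independent of such points.

\subsection{Gluing compatibility}
Consider a plumbing family $\Cs\to U$ as in Section~\ref{sec:plumbing}, with $P$ meeting every component of $\Sigma$, and fix a Lagrangian $A$. For a family $S=(S_e)_{e\in E}$ of simple modules, place $S_e$ at $e^+$ and $S_e'$ at $e^-$. Regard $\id_{(S_e)_d}$ as a vector of $S_e\otimes S_e'$, and put
\[
\Omega_S=\bigotimes_{e\in E}\ \sum_{d\ge0}q_e^{\,w_{S_e}+d}\,\id_{(S_e)_d},\qquad q^w=\prod_eq_e^{w_{S_e}} .
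\]
So the factor of $\Omega_S$ at $e$ is the operator $q_e^{L_0}$. For a $\nabla^A$-horizontal block $\psi$ on $\widetilde\Cs$ with labels $X,S,S'$, we define
\[
(\sew\psi)(x)=\psi(x\otimes\Omega_S)\ \in\ q^w\,\Oc(B)[\![q]\!].
\]

\begin{proposition}\label{prop:glue}
The series $q^{-w}(\sew\psi)(x)$ converge on $U$. There is a nowhere vanishing holomorphic function $Z$ on $U$, equal to $1$ at $q=0$ and independent of $\psi$ and of the labels, such that $Z\sew\psi$ is a multivalued $\nabla^{A^\Gamma}$-horizontal block over $U^\circ$. For every $u=(b,q)\in U^\circ$ and every choice of the $\log q_e$, the resulting map
\[
\bigoplus_S\BB_{\widetilde C_b}(X\otimes S\otimes S')\longrightarrow\BB_{C_u}(X)
\]
is bijective.
\end{proposition}

For the proof we extend $\Wc$ across the nodes, as in \cite{DGT1}. On a neck, the transition function of $\Vc$ for $z^-=q/z^+$ is $q^{L_0}e^{z^+L_1}(-(z^+)^{-2})^{L_0}$. Hence the formulas
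\[
\mathsf e(v)=(z^+)^{L_0}v\,\frac{dz^+}{z^+}=-(z^-)^{L_0}\gamma v\,\frac{dz^-}{z^-}
\]
describe the same section in the two trivializations. Declaring $\mathsf e$ to be a trivialization over the whole neck makes each $\Wc^{\le k}$ a vector bundle on $\Cs$. We define $\BB_{C_u}(X)$ for nodal fibres by the same formula as for smooth ones. Write $\Oc=\Oc(U)$ and $\Lk_U=\bigcup_{k,m}\Gamma(\Cs,\Wc^{\le k}(mP))$.

\begin{lemma}\label{lem:node}
For $u=(b,0)$, contraction with $\bigotimes_e\id_{(S_e)_0}$ is an isomorphism
\[
\bigoplus_S\BB_{\widetilde C_b}(X\otimes S\otimes S')\longrightarrow\BB_{C_u}(X).
\]
\end{lemma}

\begin{proof}
The sections of $\Wc(*P)$ on $C_u$ are the sections on $\widetilde C_b$ whose expansions at each pair $e^+,e^-$ lie in
\[
\nk_e=(F^1\oplus F^1)+\{(v[0],-(\gamma v)[0])\mid v\in V\}.
\]
So $\BB_{C_u}(X)=M(\bigoplus_e\nk_e)$. For simple modules $S_1,S_2$, the subspace of $S_1\otimes S_2'$ killed by $\nk_e$ consists of the maps $(S_2)_0\to(S_1)_0$ that commute with all $v[0]$. By \ref{M2} and Schur's lemma, it is spanned by the identity if $S_1=S_2$ and is zero if $S_1\not\cong S_2$. Now apply Proposition~\ref{prop:rep}.
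\end{proof}

\begin{lemma}\label{lem:finite}
Every section of $\Wc(*P)$ on a fibre extends to an element of $\Lk_U$. There is a finite-dimensional subspace $X^0\subset X$ with
\[
X\otimes\Oc=X^0\otimes\Oc+\Lk_U(X\otimes\Oc),
\]
and $\dim\BB_{C_u}(X)$ is upper semicontinuous in $u$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{eq:vanishing} to the sheaf of sections of $\Wc^{\le k}$ that vanish on the fibre.

Grade $X$ by the total degree from \ref{M1}. Choose a set $G\subset V^{\le k}$ as in \ref{M4} for all the $X_p$, and $m$ with $H^1(\Cs,\Wc^{\le k}(mP))=0$. Given $v\in G$, $p\in P$ and $l$, there is then a $\sigma\in\Lk_U$ with expansion $v[-l]$ at $p$ and $0$ at the other points, up to $V^{\le k}$-valued terms with poles of order at most $m$. Those terms raise the degree by less than $k+m$. So for $l\ge k+m$ and homogeneous $x$, the vector $v[-l]_p\,x$ is congruent modulo $\Lk_U(X\otimes\Oc)$ to terms of smaller degree. By \ref{M4}, such vectors span the homogeneous parts of $X$ of large degree. The second claim follows by induction on the degree.

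Consequently, restriction identifies $\BB_{C_u}(X)$ with the subspace of $(X^0)^*$ annihilating the values at $u$ of all elements of $(X^0\otimes\Oc)\cap\Lk_U(X\otimes\Oc)$. These are linear equations that depend holomorphically on $u$, which gives semicontinuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Write $\phi=\sew\psi$ and extend it $\Oc$-linearly. Steps 1 and 2 are computations with formal series in $q$. They rest on the identity
\begin{equation}\label{eq:neck}
\big(q_e^n\,v[m-n]\big)_{e^+}\,\Omega_S=\big(q_e^m\,(\gamma v)[n-m]\big)_{e^-}\,\Omega_S ,
\end{equation}
which is the operator identity $q^n\,v[m-n]\,q^{L_0}=q^m\,q^{L_0}\,v[m-n]$.

\emph{Step 1: invariance.} Let $\sigma\in\Lk_U$. On the neck $e$, write $\sigma=\sum_{m,n\ge0}(z^+)^m(z^-)^n\,\mathsf e(v_{mn})$, where the $v_{mn}$ depend on the remaining parameters. Then
\[
\sigma_{e^+}=\sum_{m,n}q_e^n\,v_{mn}[m-n],\qquad\sigma_{e^-}=-\sum_{m,n}q_e^m\,(\gamma v_{mn})[n-m].
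\]
So each Taylor coefficient of $\sigma$ in $q$, taken on the body, is a section on $\widetilde\Cs$ meromorphic along $P\cup Q$. The block $\psi$ is invariant under these coefficients, and $\sigma_Q\Omega_S=0$ by \eqref{eq:neck}. Hence
\begin{equation}\label{eq:invariance}
\phi(\sigma_Px)=-\psi(x\otimes\sigma_Q\Omega_S)=0 .
\end{equation}

\emph{Step 2: the differential equation.} Let $\xi$ be a constant linear combination of the vector fields $\partial_{b_i}$ and $q_e\partial_{q_e}$. Write $\xi=\xi_B+\xi_q$ accordingly, with $\xi_q=\sum_e\varepsilon_eq_e\partial_{q_e}$. Locally $\xi$ lifts to $\Cs$, also on the necks, where $z^+\partial_{z^+}$ lifts $q_e\partial_{q_e}$. Two lifts differ by a section of $\omega_{\Cs/U}^{-1}$. By \eqref{eq:vanishing} there is a global lift $\tilde\xi$ with poles only along $P$. Put $h_p=\tilde\xi(t_p)$ for $p\in P\cup Q$, where $t_{e^\pm}=z_e^\pm$.

On the neck $e$ we have $\tilde\xi(z^+z^-)=\varepsilon_ez^+z^-$. Therefore $h_{e^+}=az^+$ and $h_{e^-}=(\varepsilon_e-a)z^-$ for a holomorphic function $a=\sum a_{mn}(z^+)^m(z^-)^n$. This gives
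\[
T_{e^+}(h_{e^+})=\sum_{m,n}a_{mn}\,q_e^nL_{m-n},\qquad
T_{e^-}(h_{e^-})=\varepsilon_eL_0-\sum_{m,n}a_{mn}\,q_e^mL_{n-m}.
\]
By \eqref{eq:neck} with $v=\nu$, we obtain $\sum_{p\in Q}T_p(h_p)\,\Omega_S=\xi_q\Omega_S$.

On the body, expand $\tilde\xi-\xi_q$ in powers of $q$. The coefficients are vector fields on $\widetilde\Cs$ meromorphic along $P\cup Q$. The constant term lifts $\xi_B$ and the other coefficients lift $0$. As $\psi$ is horizontal, \eqref{eq:nabla} vanishes for each of these lifts. Summing over the powers of $q$ and evaluating on $x\otimes\Omega_S$, we find
\begin{equation}\label{eq:ode}
\xi\big(\phi(x)\big)+\sum_{p\in P}\phi\big(T_p(h_p)x\big)=\theta_\xi\,\phi(x),\qquad
\theta_\xi=\frac c{12}\sum_{p\in P\cup Q}\Res h_pR^A_p\,dt_p .
\end{equation}
The function $\theta_\xi$ is holomorphic on $U$, because the residues at $Q$ are integrals over the circles $|z_e^\pm|=1$, which lie in the body. These residues vanish at $q=0$, where $h_{e^\pm}$ is regular.

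\emph{Step 3: convergence.} Take $\xi=\sum_eq_e\partial_{q_e}$, and let $\mathbf v$ be the vector of values of $\phi$ on a basis of $X^0$. By Lemma~\ref{lem:finite} and \eqref{eq:invariance}, every $\phi(x)$ is an $\Oc$-linear combination of the entries of $\mathbf v$. So \eqref{eq:ode} gives $\xi\mathbf v=K\mathbf v$ for a holomorphic matrix $K$ on $U$. Write $\mathbf v=q^w\sum_n\mathbf v_n$ and $K=\sum_jK_j$, with terms homogeneous in $q$, and put $\bar w=\sum_ew_{S_e}$. Then
\[
(n+\bar w-K_0)\,\mathbf v_n=\sum_{j=1}^nK_j\mathbf v_{n-j}.
\]
Use the supremum norm on a closed polydisc in $U$ centred on $q=0$. The sum $k=\sum_j\|K_j\|$ is finite, and
\[
\big(|n+\bar w|-k\big)\,\|\mathbf v_n\|\le k\max_{j<n}\|\mathbf v_j\| .
\]
Hence $\|\mathbf v_n\|\le\max_{j<n}\|\mathbf v_j\|$ for large $n$. The $\mathbf v_n$ are thus bounded, and by homogeneity their sum converges normally inside the polydisc. So all the series $q^{-w}\phi(x)$ converge on $U$. By \eqref{eq:invariance} and Lemma~\ref{lem:finite}, $q^{-w}\phi$ is a block on every fibre. Its value at $q=0$ is the image of $\psi$ under the isomorphism of Lemma~\ref{lem:node}. In particular $\phi\ne0$ if $\psi\ne0$.

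\emph{Step 4: the function $Z$.} Comparing \eqref{eq:ode} with \eqref{eq:nabla} gives $\nabla^{A^\Gamma}\phi=\beta\,\phi$, where
\[
\beta(\xi)=\theta_\xi-\frac c{12}\sum_{p\in P}\Res h_pR_p^{A^\Gamma}dt_p .
\]
The $1$-form $\beta$ does not depend on $\psi$ or on the labels. By Lemma~\ref{lem:periods} and Step~2, its coefficients with respect to $db_i$ and $dq_e/q_e$ are holomorphic on $U$ and vanish at $q=0$. We may assume that some $\psi$ is non-zero, as otherwise $Z=1$ will do. Then $\beta$ is closed, because the connection is flat. Decompose $\beta=\sum_{n\ge1}\beta_n$ by the degree of its coefficients in $q$. For $\xi=\sum_eq_e\partial_{q_e}$, Cartan's formula gives $n\beta_n=d(\beta_n(\xi))$. Therefore
\[
Z=\exp\Big(-\sum_{n\ge1}\beta_n(\xi)/n\Big)
\]
is holomorphic on $U$, equals $1$ at $q=0$, and makes $Z\phi$ horizontal.

\emph{Step 5: bijectivity.} Fix $b$, and let $\psi$ run through bases of the spaces $\BB_{\widetilde C_b}(X\otimes S\otimes S')$. By Lemma~\ref{lem:node}, the blocks $q^{-w}\sew\psi$ form a basis at $q=0$. They remain linearly independent for small $q$, and by semicontinuity they remain a basis. The horizontal sections $Z\sew\psi$ are thus a basis at one point of the universal cover of $U^\circ$, and hence at every point.
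\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
The extension was treated in Section~\ref{sec:extension}. It remains to give the isomorphisms of Section~\ref{sec:axioms}, which we do on the dual spaces $\BB$.

\subsubsection*{The gluing isomorphism}
Choose a complex structure $J$ on $\Sigma$, and auxiliary vacuum points in the interior of each component. For $r$ close to $1$, Proposition~\ref{prop:glue} applies with $B$ a point. Define
\[
\gl_\Gamma\colon\bigoplus_S\BB(\Sigma,A;X,S,S')\xrightarrow{\ \cong\ }\BB(\Sigma^\Gamma,A^\Gamma;X)
\]
by sending $\psi$ to the horizontal section which equals $Z\sew\psi$ near $q=1$, with the principal branch of $q^w$. Two non-zero horizontal sections that are proportional have a constant ratio. This gives the following characterization.
\begin{itemize}
\item[$(*)$] If $Z_1$ is holomorphic on $D^E$, $Z_1(0)=1$, and $Z_1\sew\psi$ is horizontal, then $Z_1\sew\psi=\gl_\Gamma\psi$.
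\end{itemize}
Sewing commutes with evaluating an auxiliary slot on $\one$. By Corollary~\ref{cor:pov} and $(*)$, the map $\gl_\Gamma$ is therefore independent of the auxiliary points. It is also independent of $J$. Indeed, any two choices lie in a family over a disc, and Proposition~\ref{prop:glue}, applied locally on that disc, shows that $Z\sew\psi$ is horizontal in the direction of the disc as well.

\subsubsection*{Condition \ref{C1}}
Naturality in $X$ holds because $Z$ does not depend on the labels. Naturality under diffeomorphisms holds by transport of structure. For a morphism $(\id,\rho)\colon(\Sigma,A)\to(\Sigma,A')$, the $\nabla^{A'^\Gamma}$-horizontal section $(\rho^\Gamma)^{-1}\gl_\Gamma\psi$ equals
\[
\frac{\rho(J)\,Z}{\rho^\Gamma}\;\sew(\rho^{-1}\psi).
\]
The scalar factor is holomorphic on $D^E$ and equals $1$ at $q=0$. By $(*)$, this section is $\gl_\Gamma(\rho^{-1}\psi)$, as required.

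The element $\Omega_S$ is preserved by isomorphisms of modules, and reversing an edge takes $q^{L_0}\in S\otimes S'$ to $q^{L_0}\in S'\otimes S''$. So $\gl_\Gamma$ is compatible with the symmetry of $\Delta$ and does not depend on the orientation of the edges. Sewing and the connection are multiplicative under disjoint union, and hence so is $\gl_\Gamma$, by $(*)$. If $E=\emptyset$, then $\sew\psi=\psi$ and $Z=1$.

\subsubsection*{Condition \ref{C2}}
Let $q$ and $q'$ be the plumbing parameters of $\Gamma$ and $\Gamma'$. Use the same $J$ and the same auxiliary points throughout, and let $\psi\ne0$ have simple labels on all the edges. Write $\gl_{\Gamma'\circ\Gamma}\psi=Z(q,q')\sew_{\Gamma'\circ\Gamma}\psi$ and $\gl_\Gamma\psi=Z_\Gamma(q)\sew_\Gamma\psi$. Apply Proposition~\ref{prop:glue} to $\Gamma'$ and the family of curves $C_q$, with $q$ near $1$. Since the double series converges absolutely, we get
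\[
\gl_{\Gamma'}\gl_\Gamma\psi=Z_{\Gamma'}(q,q')\,Z_\Gamma(q)\,\sew_{\Gamma'\circ\Gamma}\psi,\qquad Z_{\Gamma'}(q,0)=1 .
\]
Both sections are horizontal, so $Z(q,q')=\mu\,Z_{\Gamma'}(q,q')Z_\Gamma(q)$ for a constant $\mu$. Setting $q'=0$ gives $Z(q,0)=\mu Z_\Gamma(q)$ near $q=1$, and hence on all of $D^E$. Setting $q=0$ gives $\mu=1$.

\subsubsection*{Condition \ref{C3}}
By \eqref{eq:nabla}, replacing a coordinate $t_p$ by $t_p/\lambda$ and $\phi$ by $\phi\circ\lambda^{L_0}$ is parallel transport. On $\mathbb P^1$ with coordinates $z$ and $1/z$, the blocks are the invariant pairings $\langle-,-\rangle$, by the definition of the contragredient. The cylinder $I=\{\lambda\le|z|\le1\}$ has coordinates $z/\lambda$ and $1/z$, so its horizontal blocks are the functionals $\langle\lambda^{L_0}-,-\rangle$. This identifies $\VV(I;-)$ with $\kappa$. The flip $z\mapsto\lambda/z$ transposes the pairing, because $L_0$ is self-adjoint.

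Now attach $I$ to $\Sigma$ at a circle with simple label $S$ and coordinate $t$, using the canonical pairing of $S$ and $S'$ on $I$. Plumbing gives back the original curve with coordinate $t/(q\lambda)$, and sewing gives $\psi\circ(q\lambda)^{L_0}$. This is already horizontal, so by $(*)$ it is the glued block. It is the parallel transport of $\psi$ under rescaling by positive numbers, which is the action of the mapping class that absorbs $I$ into a collar. Thus gluing with $I$ is the duality isomorphism between $\kappa$ and $\Delta$. \qed

\section{Consequences and remarks}\label{sec:final}

\subsection{The boundary of the moduli space}
Step 5 shows that the blocks $q^{-w}\sew\psi$ form a basis on all fibres near $q=0$, including the nodal ones. So the argument recovers the factorization rule and the local freeness at the boundary proved in \cite{DGT2}. In this frame the connection has logarithmic poles, with exponents $w_{S_e}$. The contraction with $q^{-w}\Omega_S$ is dual to the formal sewing map of \cite{DGT2} from which \cite{DW} obtain their gluing isomorphism.

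\subsection{The hypotheses}
We did not use that $V$ is self-contragredient. Theorem~\ref{thm:main} therefore holds for every rational $C_2$-cofinite VOA of CFT type. The passage from Theorem~\ref{thm:main} to a modular fusion category in \cite{DW} does use self-duality.

\end{document}
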